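# Cartan calculus in every cartesian Rosický tangent category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aintablian and Blohmann constructed a Cartan calculus on each object of a cartesian tangent category equipped with a scalar multiplication by a ring object $R$. Blohmann extended it to cubical forms when $R$ has no 2-torsion. We remove both hypotheses. Every cartesian Rosický tangent category has a canonical presheaf $\mathcal O$ of commutative rings over which the vector fields form a Lie–Rinehart algebra. Its reduced cubical forms are a Cartan calculus in every characteristic. If a scalar multiplication exists, then $R$ represents $\mathcal O$. So the earlier theorems are special cases, and a scalar multiplication is unique. Two of its three axioms turn out to be redundant.

## 1. Introduction

A *Cartan calculus* [AB, Def. 6.5] consists of a commutative differential graded algebra $(\Omega,d)$, an $\Omega^0$-module $\mathcal X$ with a Lie bracket, and derivations $\iota_v$ of degree $-1$ for $v\in\mathcal X$. With $L_v=[\iota_v,d]$, one requires
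$$\iota_{v+w}=\iota_v+\iota_w,\quad [\iota_v,\iota_w]=0,\quad [L_v,\iota_w]=\iota_{[v,w]},\quad [L_v,L_w]=L_{[v,w]},\quad [L_v,d]=0, \tag{1.1}$$
$$\iota_{av}=a\,\iota_v\qquad(a\in\Omega^0). \tag{1.2}$$

Throughout, $\mathcal C$ is a cartesian Rosický tangent category: a tangent category with negatives, with finite products preserved by $T$ [Ro, CC14]. We write $\mathcal X(X)$ for the vector fields on $X$.

### Known results

Cruttwell and Lucyshyn-Wright [CL] constructed a cochain complex of singular (here: cubical) forms with values in any differential object.

To obtain a Cartan calculus, Aintablian and Blohmann [AB, §4] add a *scalar multiplication*. This consists of a commutative ring object $R$, a natural $R$-module structure $\kappa_Y:R\times TY\to TY$ on the tangent bundles, and a trivialisation $(\pi,\eta):TR\cong R\times R$ of bundles of $R$-modules. In the notation of §2, its axioms are:

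- **(M1)** $\kappa(r,\lambda u)=\lambda\kappa(r,u)$;
- **(M2)** $T_{(1)}\kappa(\rho,u)=\mu\big(\kappa(\pi\rho,u),\kappa(\eta\rho,u)\big)$;
- **(M3)** $T_{(2)}\kappa(r,\xi)=\tau\kappa(r,\tau\xi)$.

Their main result [AB, Thms. 6.12, 6.13] is that $\mathcal X(X)$ is then a Lie–Rinehart algebra over $\mathcal C(X,R)$, so that its Lie–Rinehart forms are a Cartan calculus.

The strongest later result I know is Blohmann's [B, Thm. 3.13]. It states that if $\mathcal C$ has a scalar multiplication and $R$ has no 2-torsion, then the differential cubical forms $T^nX\to R$ are also a Cartan calculus.

### New results

**Theorem A.** *The tangent structure of $\mathcal C$ determines a presheaf $\mathcal O$ of commutative rings (Definition 3.1). For every object $X$, the Lie algebra $\mathcal X(X)$ is a Lie–Rinehart algebra over $\mathcal O(X)$. Hence its Lie–Rinehart forms are a Cartan calculus.*

**Theorem B.**

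1. *In the definition of a scalar multiplication, (M1), (M3) and the commutativity of $R$ follow from the other conditions.*
2. *For any scalar multiplication, $\kappa$ induces a natural ring isomorphism $\mathcal C(X,R)\cong\mathcal O(X)$. It identifies the calculus of [AB] with that of Theorem A. In particular, a scalar multiplication is unique up to unique isomorphism.*
3. *A scalar multiplication exists if and only if $\mathcal O$ is represented by an object $R$ for which the canonical map $TR\to R\times R$ is invertible.*

Call a cubical form $\omega$ *reduced* if it has degree at most $1$ or satisfies $\omega\circ\lambda=0$. Precise definitions are in §5.

**Theorem C.**

1. *For every object $X$, the reduced $\mathcal O$-valued cubical forms $\Omega(X)$ and the vector fields $\mathcal X(X)$ are a Cartan calculus, with $\Omega^0(X)=\mathcal O(X)$. No assumption on torsion is needed.*
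2. *For every differential object $E$, the reduced $E$-valued cubical forms are a differential graded $\Omega(X)$-module, with contractions satisfying (1.1) and (1.2).*
3. *If $\mathcal O$ has no 2-torsion, every $\mathcal O$-valued cubical form is reduced. If $\mathcal C$ has a scalar multiplication, then $[\iota_v,\iota_w]=0$ holds for all $R$-valued cubical forms on all objects if and only if $R$ has no 2-torsion.*

By Theorem B, Theorems A and C contain the two earlier main theorems. Section 6 gives examples that those theorems do not cover.

**Sources of ideas.** Recovering the line from endomorphisms of an infinitesimal object is an idea of Lawvere. It was carried out for representable tangent structures in [Ro] and [CC14, §5]; here nothing is assumed representable. The argument in §4, that a linear map out of $R$ is determined by its value at $1$, is in the spirit of the scalar units of MacAdam, Gallagher and Lucyshyn-Wright (see [B, §1.1]) and of [CCL, §5]. The operation $\boxplus$ below is the translation underlying the strong difference [KL]. Reducedness is the normalisation condition for the cosimplicial object of [CL].

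## 2. Preliminaries

We take $\mathcal C$ to be small relative to some universe. We use generalised elements: $y\in Y$ means a morphism $Z\to Y$, and application means composition. We identify $T(X\times Y)$ with $TX\times TY$.

The symbols $\pi,0,\lambda,\tau$ act on the outermost copies of $T$. Thus for $\xi\in T^2Y$ we write $\pi\xi=\pi_{TY}\xi$ and $T\pi\,\xi=T(\pi_Y)\xi$.

The object $T^2Y$ is a bundle of abelian groups over $TY$ in two ways, $(\pi,0,+)$ and $(T\pi,T0,\oplus)$, where $\oplus=T(+_Y)$. On $T^3Y$ we also use $\oplus_2=T^2(+_Y)$. For $u,z\in TY$ with the same base point put
$$\mu(u,z)=0u\oplus\lambda z .$$
This is the map $\lambda_2$ of [AB]. We use the axioms in the following standard form [CC14; AB, §2.4].

- **(T1)** $\tau$ is an involution exchanging the two bundle structures, and $\tau\circ T\tau\circ\tau=T\tau\circ\tau\circ T\tau$.
- **(T2)** $\tau\lambda=\lambda$, $\ \pi\lambda=T\pi\circ\lambda=0\pi$, and $\lambda(u+u')=\lambda u+\lambda u'=\lambda u\oplus\lambda u'$. Moreover $T\lambda\circ\lambda=\lambda\circ\lambda$ and $T\tau\circ\tau\circ T\lambda=\lambda\circ\tau$.
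- **(T3)** The additions $+$ and $\oplus$ satisfy the interchange law, and $0(u+u')=0u\oplus0u'$. This is naturality of $+$ and $0$.
- **(T4)** If $T\pi\,\xi$ is a zero vector, then $\xi=\mu(\pi\xi,z)$ for a unique $z$.

Since $\mu(0,z)=\lambda z$, the lift $\lambda$ is monic. From (T2) and (T3),
$$\mu(u,z)+\mu(u,z')=\mu(u,z+z'),\qquad \mu(u,z)\oplus\mu(u',z')=\mu(u+u',z+z'). \tag{2.1}$$

For $\xi\in T^2Y$ and $z\in TY$ over the same point of $Y$, define
$$\xi\boxplus z=\xi+\mu(\pi\xi,z).$$
By (T4), $\xi$ and $\xi\boxplus z$ determine $z$. Writing $\xi=\xi\oplus T0(T\pi\,\xi)$ and using interchange gives $\xi\boxplus z=\xi\oplus\tau\mu(T\pi\,\xi,z)$. Together with (2.1), this yields
$$\tau(\xi\boxplus z)=\tau\xi\boxplus z,\qquad(\xi\boxplus z)\boxplus z'=\xi\boxplus(z+z'). \tag{2.2}$$

The bracket of vector fields is defined by
$$Tw\circ v=(\tau\circ Tv\circ w)\boxplus[v,w]. \tag{2.3}$$
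It is biadditive, antisymmetric and satisfies the Jacobi identity [CC14, CC15]. This is what "Lie bracket" means here. As in [AB, §6.2], Lie–Rinehart forms are antisymmetric multilinear maps. We multiply them by the shuffle product.

**Lemma 2.1.** *Let $c=T\tau\circ\tau:T^3Y\to T^3Y$.*

(a) *$c\,T\mu(\xi,\zeta)=\mu(\tau\xi,\tau\zeta)$ whenever $T\pi\,\xi=T\pi\,\zeta$.*

(b) *$c\circ T(\xi\boxplus z)=(c\circ T\xi)\boxplus(\tau\circ Tz)$ for morphisms $\xi:Z\to T^2Y$ and $z:Z\to TY$ over the same map to $Y$.*

*Proof.* (a) We have $T\mu(\xi,\zeta)=T0\,\xi\oplus_2T\lambda\,\zeta$. The map $\tau$ preserves $\oplus_2$ by naturality. The map $T\tau$ carries $\oplus_2$ to $T(+_{TY})$, which is the addition $\oplus$ for the object $TY$. Finally $c\circ T0=0\circ\tau$ and $c\circ T\lambda=\lambda\circ\tau$.

(b) The morphism $T(\xi\boxplus z)$ is the $T(+_{TY})$-sum of $T\xi$ and $T\mu(T(\pi\xi),Tz)$. The map $c$ carries this addition to $+$. Now use (a) and $\pi\circ c\circ T\xi=\tau\circ T(\pi\xi)$. ∎

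For a morphism $h$ out of $X\times P$, put $T_{(1)}h(\dot x,p)=Th(\dot x,0p)$ and $T_{(2)}h(x,\dot p)=Th(0x,\dot p)$. Naturality of $+$ and $\tau$ gives
$$Th(\dot x,\dot p)=T_{(1)}h(\dot x,\pi\dot p)+T_{(2)}h(\pi\dot x,\dot p),\qquad T_{(1)}T_{(2)}h=\tau\circ T_{(2)}T_{(1)}h. \tag{2.4}$$

Call $h:X\times P\to TY$ *vertical* if $\pi h=b\circ\mathrm{pr}_2$ for some $b:P\to Y$. Then $T\pi\,T_{(1)}h(\dot x,p)=0\,b(p)$. By (T4) there is a unique $Dh:TX\times P\to TY$, vertical over the same $b$, with
$$T_{(1)}h(\dot x,p)=\mu\big(h(\pi\dot x,p),\,Dh(\dot x,p)\big). \tag{2.5}$$

**Lemma 2.2.** *Let $h,h'$ be vertical over $b$, and let $f,g$ be morphisms for which the composites below are defined.*

(a) *$D(h+h')=Dh+Dh'$ and $D(h\circ(f\times g))=Dh\circ(Tf\times g)$.*

(b) *$D(Tg\circ h)=Tg\circ Dh$ and $D(\lambda\circ h)=\lambda\circ Dh$.*

(c) *The map $h^\sharp=\tau\circ T_{(2)}h:X\times TP\to T(TY)$ is vertical, and $D(h^\sharp)=(Dh)^\sharp$.*

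*Proof.* (a) The first claim follows from $T_{(1)}(h+h')=T_{(1)}h\oplus T_{(1)}h'$ and (2.1). The second follows from (2.5) by substitution.

(b) The first claim is naturality of $\mu$. For the second, apply $T$ to the additivity of $\lambda$, and use $T\lambda\circ0=0\circ\lambda$ and $T\lambda\circ\lambda=\lambda\circ\lambda$. This gives $T\lambda\,\mu(u,z)=\mu(\lambda u,\lambda z)$.

(c) We have $\pi h^\sharp=Tb\circ\mathrm{pr}_2$. By (2.4), (2.5) and Lemma 2.1(a), with $x=\pi\dot x$,
$$
\begin{aligned}
T_{(1)}h^\sharp(\dot x,\dot p)&=c\,T_{(2)}T_{(1)}h(\dot x,\dot p)\\
&=c\,T\mu\big(T_{(2)}h(x,\dot p),\,T_{(2)}Dh(\dot x,\dot p)\big)\\
&=\mu\big(h^\sharp(x,\dot p),\,(Dh)^\sharp(\dot x,\dot p)\big).\qquad∎
\end{aligned}
$$

## 3. The canonical scalars

**Definition 3.1.** A *scalar on $X$* is a family of morphisms $a_Y:X\times TY\to TY$, natural in $Y\in\mathcal C$, such that:

- **(S1)** $\pi a_Y(x,u)=\pi u$, and $a_Y(x,u)$ is additive in $u$;
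- **(S2)** $a_{TY}(x,\lambda u)=\lambda a_Y(x,u)$;
- **(S3)** $a_{TY}(x,\tau\xi)=\tau\,T_{(2)}a_Y(x,\xi)$.

Let $\mathcal O(X)$ be the set of scalars on $X$. Precomposition in the first variable makes $\mathcal O$ a presheaf.

For any presheaf, we write $e\circ x$ or $e(x)$ for the pullback of a section $e$ along $x$. For $r\in\mathcal O(Z)$ and $u:Z\to TY$, put $ru=r_Y\circ(\mathrm{id}_Z,u)$. Thus $a(x)u=a_Y(x,u)$.

**Lemma 3.2.** *Let $r$ be a scalar.*

(a) *$Tg(ru)=r\,Tg(u)$ for every morphism $g$. If $g$ is defined on a product, then $T_{(1)}g(ru,p)=r\,T_{(1)}g(u,p)$, and likewise for $T_{(2)}$. This part uses only naturality and (S1).*

(b) *$r\mu(u,z)=\mu(u,rz)$ and $r(\xi\boxplus z)=r\xi\boxplus rz$.*

*Proof.* (a) The first identity is naturality. Applied to projections, it shows that $r$ acts componentwise on products. By (S1), $r$ fixes zero vectors. Hence $r(u,0p)=(ru,0p)$, and the other identities follow.

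(b) Naturality with respect to $+_Y$ and the two projections $TY\times_YTY\to TY$ gives $r(\xi\oplus\zeta)=r\xi\oplus r\zeta$. Now use (S1) and (S2). ∎

**Proposition 3.3.** *$\mathcal O$ is a presheaf of commutative rings under*
$$(a+b)(x)u=a(x)u+b(x)u,\qquad(ab)(x)u=a(x)\big(b(x)u\big).$$

*Proof.* The zero family, the identity family, and sums, negatives and products of scalars clearly satisfy (S1) and (S2). They satisfy (S3) because $\tau$ exchanges the two group structures and
$$T_{(2)}(a+b)_Y=T_{(2)}a_Y\oplus T_{(2)}b_Y,\qquad T_{(2)}(ab)_Y(x,\xi)=T_{(2)}a_Y\big(x,T_{(2)}b_Y(x,\xi)\big).$$
The ring axioms follow from (S1).

By (S2), (S3) and $\tau\lambda=\lambda$, we have $T_{(2)}a_Y(x,\lambda u)=\lambda(a(x)u)$. Using (S2) and Lemma 3.2(a) for $b$, we obtain
$$\lambda\big(b(x)a(x)u\big)=b(x)\,T_{(2)}a_Y(x,\lambda u)=T_{(2)}a_Y\big(x,\lambda(b(x)u)\big)=\lambda\big(a(x)b(x)u\big).$$
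Since $\lambda$ is monic, $ab=ba$. ∎

A scalar is not a morphism into a ring object, so we must construct its derivative. The following definition lists the properties we need.

**Definition 3.4.** A *coefficient system* is a presheaf $\mathcal E$ of abelian groups with additive maps $\partial:\mathcal E(X)\to\mathcal E(TX)$ such that:

- **(C1)** $\partial(e\circ f)=\partial e\circ Tf$;
- **(C2)** $\partial e(u+u')=\partial e(u)+\partial e(u')$;
- **(C3)** $\partial^2e\circ\tau=\partial^2e$ and $\partial^2e\circ\lambda=\partial e$.

A *pairing* of coefficient systems is a natural biadditive map $\mathcal E\times\mathcal E'\to\mathcal E''$ satisfying
$$\partial(ee')=\partial e\,(e'\circ\pi)+(e\circ\pi)\,\partial e'.$$

Each component $a_Y$ of a scalar is vertical, so we may define $(\partial a)_Y=D(a_Y)$.

**Proposition 3.5.** *If $a\in\mathcal O(X)$, then $\partial a\in\mathcal O(TX)$. This makes $\mathcal O$ a coefficient system whose multiplication is a pairing. Moreover, with $x=\pi\dot x$ and $r$ any scalar,*
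$$\partial a(r\dot x)=r\,\partial a(\dot x), \tag{3.1}$$
$$Ta_Y(\dot x,\xi)=\tau\big(a(x)\,\tau\xi\big)\boxplus\partial a(\dot x)\,\pi\xi. \tag{3.2}$$

*Proof.* Naturality of $a$, its additivity, (S2) and (S3) are equations between vertical maps. The last reads $a_{TY}\circ(\mathrm{id}\times\tau)=(a_Y)^\sharp$. Applying $D$ and Lemma 2.2 gives the same equations for $\partial a$. So $\partial a$ is a scalar. Lemma 2.2(a) also gives the additivity of $\partial$ and (C1).

By definition,
$$T_{(1)}a_Y(\dot x,u)=\mu\big(a(x)u,\partial a(\dot x)u\big)=0\big(a(x)u\big)\oplus\lambda\big(\partial a(\dot x)u\big). \tag{3.3}$$
The left side is additive in $\dot x$, so (2.1) gives (C2). Lemma 3.2 applied to (3.3) gives (3.1). Equations (2.4), (3.3) and (S3) give (3.2).

For the pairing rule, note that $\mu(u,z)=0u\boxplus z$ and $\tau(r\,\tau0u)=\tau(r\,T0\,u)=0(ru)$. Omitting the arguments $x$ and $\dot x$ of the scalars, (3.2), (2.2) and Lemma 3.2(b) give
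$$T_{(1)}(ab)_Y(\dot x,u)=Ta_Y\big(\dot x,\ 0(bu)\boxplus(\partial b)u\big)=0(abu)\boxplus\big(a(\partial b)u+(\partial a)bu\big).$$
Comparison with (3.3) proves the rule.

It remains to prove (C3). For $\xi\in T^2X$ over $x$, put $A(\xi,u)=T^2a_Y(\xi,00u)$. Apply $T_{(1)}$ to (3.3), and then use (3.3) for $a$ and for $\partial a$. Since $T0$ and $T\lambda$ carry $\oplus$ to $\oplus_2$, we get
$$A(\xi,u)=00\big(a(x)u\big)\ \oplus_2\ T0\,\lambda\big(\partial a(T\pi\,\xi)u\big)\ \oplus_2\ 0\lambda\big(\partial a(\pi\xi)u\big)\ \oplus_2\ \lambda\lambda\big(\partial^2a(\xi)u\big). \tag{3.4}$$

Naturality of $\tau$ gives $A(\tau\xi,u)=\tau A(\xi,u)$. The map $\tau$ preserves $\oplus_2$, fixes the first and last terms of (3.4), and exchanges $T0$ with $0$. So the first three terms cancel from the two sides. As $\lambda\lambda$ is monic, $\partial^2a(\tau\xi)=\partial^2a(\xi)$.

Naturality of $\lambda$ gives
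$$A(\lambda\dot x,u)=\lambda\,T_{(1)}a_Y(\dot x,u)=00\big(a(x)u\big)\oplus_2\lambda\lambda\big(\partial a(\dot x)u\big).$$
For $\xi=\lambda\dot x$ the two middle terms of (3.4) are neutral, because $\partial a(0x)=0$ by (C2). Hence $\partial^2a(\lambda\dot x)=\partial a(\dot x)$. ∎

Call a coefficient system $\mathcal E$ *$\mathcal O$-linear* if it is an $\mathcal O$-module, the action is a pairing, and $\partial e(ru)=r\,\partial e(u)$ for all scalars $r$. By Proposition 3.5, $\mathcal O$ itself is $\mathcal O$-linear.

Call $\omega\in\mathcal E(TY)$ *linear* if $\partial\omega\circ\lambda=\omega$.

We record a direct consequence of the definition of $\boxplus$. Let $\theta$ be a section over $T^2Y$ of any presheaf of abelian groups. If $\theta$ is additive for both $+$ and $\oplus$, then
$$\theta(\xi\boxplus z)=\theta(\xi)+\theta(\lambda z). \tag{3.5}$$

**Lemma 3.6.** *Every $\partial e$ is linear. If $\omega$ is linear, then:*

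(a) *$\omega$ is additive, and $\omega(ru)=r\,\omega(u)$ if $\mathcal E$ is $\mathcal O$-linear;*

(b) *$\partial\omega(\xi\boxplus z)=\partial\omega(\xi)+\omega(z)$;*

(c) *$\omega\circ Tf$ and $\partial\omega\circ\tau$ are linear, and so are the products $\omega\,(e\circ\pi)$ and $(e\circ\pi)\,\omega$ under any pairing.*

*Proof.* The first statement is part of (C3).

(a) Write $\omega=\partial\omega\circ\lambda$ and use (T2), (C2) and (S2).

(b) Applying $\partial$ to the additivity of $\omega$ shows that $\partial\omega$ is $\oplus$-additive. It is $+$-additive by (C2). Apply (3.5).

(c) The claim for $\omega\circ Tf$ is naturality of $\lambda$. By (T2), $\tau\circ T\tau\circ\lambda=T\lambda\circ\tau$. Hence, by (C3),
$$\partial(\partial\omega\circ\tau)\circ\lambda=\partial^2\omega\circ\tau\circ T\tau\circ\lambda=\partial(\partial\omega\circ\lambda)\circ\tau=\partial\omega\circ\tau .$$
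For the products, use the pairing rule and $\omega\circ\pi\lambda=\omega\circ0\pi=0$. ∎

For $v\in\mathcal X(X)$ and $e\in\mathcal E(X)$, put $v\cdot e=\partial e\circ v$. Then $v\cdot(w\cdot e)=\partial^2e(Tw\circ v)$. By (2.3), Lemma 3.6(b) and (C3),
$$v\cdot(w\cdot e)-w\cdot(v\cdot e)=[v,w]\cdot e. \tag{3.6}$$

**Proof of Theorem A.** The product $av$ makes $\mathcal X(X)$ an $\mathcal O(X)$-module. By Proposition 3.5, the map $a\mapsto v\cdot a$ is a derivation of $\mathcal O(X)$ that depends $\mathcal O(X)$-linearly on $v$. By (3.6), this is a Lie algebra action.

For the Leibniz rule, use (3.2), then (2.3) and (2.2), and then Lemma 3.2:
$$
\begin{aligned}
T(aw)\circ v&=Ta_X(v,Tw\circ v)\\
&=\tau\big(a\,\tau(Tw\circ v)\big)\boxplus(v\cdot a)w\\
&=\tau\Big(a\big((Tv\circ w)\boxplus[v,w]\big)\Big)\boxplus(v\cdot a)w\\
&=\big(\tau\circ Tv\circ(aw)\big)\boxplus\big(a[v,w]+(v\cdot a)w\big).
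\end{aligned}
$$
By (2.3), $[v,aw]=a[v,w]+(v\cdot a)w$. So $\mathcal X(X)$ is a Lie–Rinehart algebra over $\mathcal O(X)$.

The forms of any Lie–Rinehart algebra, with the Chevalley–Eilenberg differential and insertion in the first argument, are a Cartan calculus [Ri; AB, Prop. 6.7]. ∎

Differential objects give further coefficient systems.

**Proposition 3.7.** *Let $E$ be a differential object with principal projection $\hat p:TE\to E$. Then $\mathcal C(-,E)$, with $\partial e=\hat p\circ Te$, is an $\mathcal O$-linear coefficient system.*

*Proof.* Let $\ell:E\to TE$ be the lift of $E$. We use the following standard facts [CC18, §3; CL, §2]. The map $\ell$ identifies $E$ additively with the tangent fibre at $0$, so $E$ is an abelian group. The map $\hat p$ is additive both fibrewise and for the tangent of the addition of $E$. Finally,
$$\hat p\,\ell=\mathrm{id},\qquad T\hat p\circ\lambda=\ell\,\hat p,\qquad\hat p\circ T\hat p\circ\tau=\hat p\circ T\hat p .$$
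These facts give the additivity of $\partial$ and (C1)–(C3).

Define $re=\hat p(r\,\ell e)$. For $u\in TE$,
$$\ell\hat p(ru)=T\hat p\,\lambda(ru)=r\,T\hat p\,\lambda u=r\,\ell\hat pu .$$
Hence $\hat p(ru)=r\,\hat p(u)$. The module axioms and the identity $\partial e(ru)=r\,\partial e(u)$ follow.

To see that the action is a pairing, put $t=\mathrm{id}_E$ and $u=\ell e$. Then $e=\partial t(u)$ and $ae=\partial t(au)$. By (3.2), Lemma 3.6(b) and (C3),
$$\partial(ae)=\partial^2t\big(T(au)\big)=(a\circ\pi)\,\partial^2t(Tu)+\partial a\;\partial t(u\circ\pi)=(a\circ\pi)\,\partial e+\partial a\,(e\circ\pi).\qquad∎$$

## 4. Proof of Theorem B

Let $R$ be a ring object, not assumed commutative. Let $\kappa$ be a natural $R$-module structure, and let $(\pi,\eta):TR\cong R\times R$ be a trivialisation of bundles of $R$-modules. Assume only (M2), which says $D\kappa_Y(\rho,u)=\kappa_Y(\eta\rho,u)$.

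Write $ru=\kappa(r,u)$, and let $\varepsilon=(\pi,\eta)^{-1}(0,1)\in TR$. Every tangent vector of $R$ at $0$ equals $r\varepsilon$ for a unique $r\in R$. By (M2),
$$T_{(1)}\kappa_Y(r\varepsilon,u)=\mu(0,ru)=\lambda(ru). \tag{4.1}$$
Lemma 3.2(a) applies to $\kappa$, since $\kappa$ is natural and satisfies (S1).

**(M1) holds.** By (4.1) and Lemma 3.2(a),
$$\lambda(ru)=T_{(1)}\kappa_Y(r\varepsilon,u)=r\,T_{(1)}\kappa_Y(\varepsilon,u)=r\,\lambda u .$$

**(M3) holds.** Let $h=(\kappa_Y)^\sharp:R\times T^2Y\to T(TY)$. Then $h(1,\xi)=\tau\xi$, and $h(0,\xi)=\tau\,T(0\pi)\xi=0(T\pi\,\xi)$ is a zero vector. Lemma 2.2(c) and (M2) give $Dh(\rho,\xi)=h(\eta\rho,\xi)$. Therefore $T_{(1)}h(r\varepsilon,\xi)=\lambda h(r,\xi)$. By Lemma 3.2(a) and (M1),
$$\lambda h(r,\xi)=r\,T_{(1)}h(\varepsilon,\xi)=r\,\lambda(\tau\xi)=\lambda(r\,\tau\xi).$$
Cancelling $\lambda$ gives (M3).

**$R$ represents $\mathcal O$.** We now know that $\kappa\in\mathcal O(R)$. By the module axioms, pullback $f\mapsto\kappa(f)$ is a natural ring homomorphism $\mathcal C(X,R)\to\mathcal O(X)$. It is injective because $\eta(f\varepsilon)=f$.

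Let $a\in\mathcal O(X)$. The vector $a\varepsilon:X\to TR$ lies over $0$, so $a\varepsilon=f\varepsilon$ for some $f:X\to R$. For all $x\in X$ and $u\in TY$, (S2), (4.1) and Lemma 3.2(a) give
$$\lambda\big(a(x)u\big)=a(x)\,T_{(1)}\kappa_Y(\varepsilon,u)=T_{(1)}\kappa_Y\big(a(x)\varepsilon,u\big)=\lambda\big(f(x)u\big).$$
Hence $a=\kappa(f)$, and the homomorphism is bijective. By Proposition 3.3, $R$ is commutative. This proves part 1.

Axiom (M2) says $\partial\kappa=\kappa(\eta)$, so $\partial(\kappa(f))=\kappa(\eta\circ Tf)$. Thus our module structure and our action of vector fields correspond to $\kappa\circ(f,v)$ and $\eta\circ Tf\circ v$, which are those of [AB].

Two scalar multiplications both represent $\mathcal O$. By the Yoneda lemma there is a unique isomorphism between their ring objects that is compatible with the maps $\kappa$. It preserves the ring structures and $\eta$, because these are determined by $\mathcal O$ and $\partial$. This proves part 2.

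For part 3, suppose that $\kappa\in\mathcal O(R)$ represents $\mathcal O$. The canonical map of the statement is $(\pi,\eta)$, where $\eta$ is defined by $\kappa(\eta)=\partial\kappa$. We have just shown that the stated condition is necessary.

Conversely, Proposition 3.3 makes $R$ a commutative ring object and $\kappa$ an $R$-module structure. Axioms (M1), (M2) and (M3) are (S2), (3.3) and (S3). By (C2) and (3.1), $\eta$ is fibrewise $R$-linear. It is also invariant under translations of $R$, since $\partial$ is additive. So if $(\pi,\eta)$ is invertible, it is the required trivialisation. ∎

## 5. Cubical forms

### Definitions

Number the copies of $T$ in $T^nX$ by $1,\dots,n$, starting from the outside. Let $s=(s_1,\dots,s_k)$ be a list of distinct labels. Define $p_s:T^nX\to T^kX$ to be the natural map that puts these copies in the listed order using $\tau$, and deletes the others using $\pi$.

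By (T1) and naturality, $p_s$ depends only on $s$, and
$$p_t\circ p_s=p_{(s_{t_1},s_{t_2},\dots)},\qquad Tp_s=p_{(1,s+1)},\qquad (p_s)_{TX}=p_{(s,n+1)}.$$
Here $s+1$ means that every entry is increased by one. These identities are also a special case of the coherence in [Le].

Let $\mathcal E$ be a coefficient system. For $\theta\in\mathcal E(T^kX)$ write $\theta\langle s\rangle=\theta\circ p_s$.

**Definition 5.1.** An element $\omega\in\mathcal E(T^nX)$ is *antisymmetric* if $\omega\langle\sigma\rangle=\operatorname{sgn}(\sigma)\,\omega$ for all permutations $\sigma$. It is a *cubical $n$-form* if it is antisymmetric and, when $n\ge1$, linear. A cubical form is *reduced* if $n\le1$ or $\omega\circ\lambda_{T^{n-2}X}=0$. We write $\Omega^n(X;\mathcal E)$ for the reduced forms, and $\Omega(X)=\Omega(X;\mathcal O)$.

For $\mathcal E=\mathcal C(-,E)$, the cubical forms are the singular forms of [CL]. For $E=R$ they are the differential cubical forms of [B]; multilinearity over $R$ is automatic by Lemma 3.6(a).

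If $\omega$ is antisymmetric and $n\ge2$, then $\omega\circ\lambda=\omega\circ\tau\lambda=-\omega\circ\lambda$. Thus
$$2\,(\omega\circ\lambda)=0. \tag{5.1}$$

For a vector field $v$ on $X$, define vector fields $v_n$ on $T^nX$ by $v_0=v$ and $v_{n+1}=\tau\circ Tv_n$. For antisymmetric $\omega$ of degree $n$, set
$$d\omega=\sum_{i=1}^{n+1}(-1)^{i-1}(\partial\omega)\langle i,1,\dots,\hat\imath,\dots,n+1\rangle,\qquad\iota_v\omega=\omega\circ v_{n-1},$$
with $\iota_v\omega=0$ when $n=0$. Given a pairing, and antisymmetric $\alpha,\beta$ of degrees $k,l$, set
$$\alpha\wedge\beta=\sum_{(I,J)}\operatorname{sgn}(I,J)\,\alpha\langle I\rangle\,\beta\langle J\rangle .$$
The sum runs over complementary increasing lists $I,J$ of lengths $k,l$ in $\{1,\dots,k+l\}$.

**Theorem 5.2.** *For arbitrary coefficient systems, the operations $d$, $\iota_v$ and $\wedge$ preserve reduced forms. On reduced forms, $d^2=0$, the relations (1.1) hold, and $d$ and $\iota_v$ are graded derivations of $\wedge$. The product $\wedge$ is associative, unital or graded commutative whenever the pairings are associative, unital or commutative. If $\mathcal E$ is $\mathcal O$-linear, then (1.2) holds for all $a\in\mathcal O(X)$.*

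### Proof of Theorem 5.2

**Step 1: the lifts $v_n$.** Induction on $n$ gives $(v+w)_n=v_n+w_n$ and $v_n=p_{(n+1,1,\dots,n)}\circ T^nv$. So for antisymmetric $\omega$ of degree $n\ge1$,
$$\iota_v\omega=(-1)^{n-1}\,\omega\circ T^{n-1}v. \tag{5.2}$$

Let $s$ be a list of length $k$ in $\{1,\dots,n\}$. By naturality of $p_s$, both $Tp_s\circ v_n$ and $v_k\circ p_s$ equal $p_{(n+1,s)}\circ T^nv$. Together with $\pi v_n=\mathrm{id}$, this gives
$$\theta\langle1,s+1\rangle\circ v_n=(\theta\circ v_k)\langle s\rangle,\qquad\theta'\langle s+1\rangle\circ v_n=\theta'\langle s\rangle \tag{5.3}$$
for $\theta\in\mathcal E(T^{k+1}X)$ and $\theta'\in\mathcal E(T^kX)$.

Naturality of $\tau$ gives $Tw_1\circ v_1=c\circ T(Tw\circ v)$, and the braid relation says $c\circ T\tau=\tau\circ c$. Applying $c\circ T(-)$ to (2.3) and using Lemma 2.1(b), we get
$$Tw_1\circ v_1=(\tau\circ Tv_1\circ w_1)\boxplus[v,w]_1 .$$
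By induction,
$$[v_n,w_n]=[v,w]_n. \tag{5.4}$$

**Step 2: the differential and the product.** The elements $\alpha\wedge\beta$ and $d\omega$ are antisymmetric. Indeed, each is a signed sum, over coset representatives of $S_k\times S_l$ or $S_1\times S_n$, of translates of an element that is antisymmetric under that subgroup.

Fix a large $N$ and work in $\mathcal E(T^NX)$. For $i\notin s$ define
$$\partial_i\big(\theta\langle s\rangle\big)=(\partial\theta)\langle i,s\rangle .$$
This is well defined: $p_s$ is a split epimorphism, and by (C1) the formula is compatible with reordering or enlarging $s$. Where defined, the operators $\partial_i$ are additive and satisfy the ordinary Leibniz rule. They commute with one another by (C3).

Let $\Lambda$ be the exterior algebra over $\mathbb Z$ on generators $\gamma_1,\dots,\gamma_N$, and write $\gamma_s=\gamma_{s_1}\cdots\gamma_{s_n}$. Encode an antisymmetric $\omega$ of degree $n\le N$ by
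$$\tilde\omega=\sum_{s_1<\dots<s_n}\omega\langle s\rangle\otimes\gamma_s\ \in\ \mathcal E(T^NX)\otimes\Lambda .$$
This encoding is injective. It turns $\wedge$ into the ordinary product, and it turns $d$ into the operator
$$\theta\langle s\rangle\otimes\gamma_s\ \longmapsto\ \sum_{i\notin s}\partial_i\theta\langle s\rangle\otimes\gamma_i\gamma_s .$$
The $\partial_i$ are commuting derivations, while the $\gamma_i$ anticommute and square to zero. So $d^2=0$, the operator $d$ is a graded derivation, and $\wedge$ has the stated algebraic properties.

**Step 3: Cartan's formula.** By (5.3), $\iota_v$ preserves antisymmetry. Split the sum defining $\alpha\wedge\beta$ according to whether $1\in I$ or $1\in J$. Then (5.3) gives
$$\iota_v(\alpha\wedge\beta)=\iota_v\alpha\wedge\beta+(-1)^k\alpha\wedge\iota_v\beta .$$

Put $s^j=(j,1,\dots,\hat\jmath,\dots,n)$. The definition of $d$ can be rewritten as
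$$d\omega=\partial\omega+\sum_{j=1}^n(-1)^j(\partial\omega\circ\tau)\langle1,s^j+1\rangle. \tag{5.5}$$
For $n\ge1$ we have $\partial\omega\circ\tau\circ v_n=\partial\omega\circ Tv_{n-1}=\partial(\iota_v\omega)$. Composing (5.5) with $v_n$ and using (5.3) therefore gives $\iota_vd\omega=\partial\omega\circ v_n-d\iota_v\omega$. Thus
$$L_v\omega=\partial\omega\circ v_n=v_n\cdot\omega. \tag{5.6}$$
Now $[L_v,L_w]=L_{[v,w]}$ follows from (3.6) and (5.4). The relation $[L_v,d]=0$ follows from $d^2=0$.

**Step 4: the operations preserve cubical forms.** A term of $\alpha\wedge\beta$ with $1\in I$ has the form $\pm(\alpha\circ Tp)(e\circ\pi)$, and the case $1\in J$ is symmetric. The terms of (5.5) are $\partial\omega$ and $\pm\,\partial\omega\circ\tau\circ Tp_{s^j}$. For $n\ge2$, (5.2) gives $\iota_v\omega=\pm\,\omega\circ T(T^{n-2}v)$. All of these are linear by Lemma 3.6.

**Step 5: the operations preserve reduced forms.** Let $\alpha,\beta,\omega$ be reduced.

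Consider a term $\alpha\langle I\rangle\beta\langle J\rangle$ with $k+l\ge2$.

- If $1,2\in I$, then $\alpha\langle I\rangle=\alpha\circ T^2p$ for some $p$, and $\alpha\circ T^2p\circ\lambda=\alpha\circ\lambda\circ Tp=0$.
- If $1\in I$ and $2\in J$, then $\beta\langle J\rangle=\beta\circ Tp\circ\pi$ for some $p$. Its composite with $\lambda$ vanishes, because $\pi\lambda=0\pi$ and $\beta\circ Tp$ is additive.

The other two cases are symmetric. So $\alpha\wedge\beta$ is reduced.

For $n\ge1$, the terms $i=1,2$ of $d\omega$ sum to $\partial\omega-\partial\omega\circ\tau$, whose composite with $\lambda$ vanishes. A term with $i\ge3$ has the form $\pm\,\partial\omega\circ\tau\circ T\tau\circ T^2p$. By (T2), its composite with $\lambda$ is
$$\pm\,\partial\omega\circ\tau\circ T\tau\circ\lambda\circ Tp=\pm\,\partial(\omega\circ\lambda)\circ\tau\circ Tp=0 .$$
So $d\omega$ is reduced.

For $n\ge3$, (5.2) gives $\iota_v\omega\circ\lambda=\pm\,\omega\circ\lambda\circ T^{n-2}v=0$. So $\iota_v\omega$ is reduced.

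**Step 6: the remaining relations in (1.1).** Let $\omega$ be a cubical $n$-form with $n\ge1$. Additivity of $\iota_v\omega$ in $v$ follows from Step 1 and Lemma 3.6(a).

Put $V=v_{n-1}$ and $W=w_{n-1}$. By (5.6), (2.3), Lemma 3.6(b) and (5.4),
$$L_v\iota_w\omega-\iota_wL_v\omega=\partial\omega(TW\circ V)-\partial\omega(\tau\circ TV\circ W)=\omega([V,W])=\iota_{[v,w]}\omega .$$

Now let $n\ge2$, and put instead $V=v_{n-2}$ and $W=w_{n-2}$. Then
$$\iota_w\iota_v\omega=\omega(\tau\circ TV\circ W)=-\omega(TV\circ W),$$
$$\iota_v\iota_w\omega=\omega(\tau\circ TW\circ V)=\omega\big((TV\circ W)\boxplus[V,W]\big).$$
The form $\omega$ is $+$-additive. It is $\oplus$-additive because $\omega\circ\tau=-\omega$. By (3.5) and (5.4),
$$[\iota_v,\iota_w]\,\omega=\omega\circ\lambda\circ[v,w]_{n-2}. \tag{5.7}$$
This holds for every cubical form, and the right side vanishes when $\omega$ is reduced.

**Step 7: relation (1.2).** Let $\mathcal E$ be $\mathcal O$-linear. We use induction on the degree $n$ of the reduced form $\omega$, for all objects $X$ at once. The case $n=1$ is Lemma 3.6(a).

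Let $n\ge2$ and $m=n-2$. Since $T^nX=T^{n-1}(TX)$, we may also regard $\omega$ as a reduced $(n-1)$-form on $TX$. Write $\iota'$ for its contraction with vector fields on $TX$. By definition, $\iota_v\omega=\iota'_{v_1}\omega$. By (3.2) and (2.2),
$$(av)_1=U\boxplus z,\qquad\text{where }U=(a\circ\pi)\,v_1,\quad z=\partial a\,(v\circ\pi).$$

We claim that $z$ does not affect the contraction. For $\xi:Z\to T^2X$ put $\theta(\xi)=\omega\circ T^m\xi$. Thus $\theta$ is $\omega$ regarded as a section over $T^2X$ of the presheaf $\mathcal E\circ T^m$. It has three properties.

- It is $+$-additive. By iterating (T1), the permutation moving copy $m+1$ to the outside carries $T^m(+_{TX})$ to $+$. Moreover $\omega$ is antisymmetric and additive.
- It is $\oplus$-additive, since $\theta(\tau\xi)=-\theta(\xi)$.
- It satisfies $\theta(\lambda z)=0$. By iterating $T\lambda=\tau\circ T\tau\circ\lambda\circ\tau$, the map $T^m\lambda_X$ equals $\lambda_{T^mX}$ up to permutations on both sides. Moreover $\omega$ is antisymmetric and reduced.

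By (3.5), $\theta(U\boxplus z)=\theta(U)$. By (5.2) on $TX$, this says $\iota'_{U\boxplus z}\omega=\iota'_U\omega$. The induction hypothesis now gives
$$\iota_{av}\omega=\iota'_{(a\circ\pi)v_1}\omega=(a\circ\pi)\wedge\iota'_{v_1}\omega=a\wedge\iota_v\omega .\qquad∎$$

### Proof of Theorem C

Part 1 follows from Theorem 5.2 and Propositions 3.3 and 3.5. Part 2 follows from Theorem 5.2 and Proposition 3.7.

The first statement of part 3 is (5.1). With Theorem B and (5.7), it gives the "if" direction of the second statement. Here "$R$ has no 2-torsion" means that no group $\mathcal C(Z,R)$ has any.

Conversely, let $r:Z\to R$ satisfy $r\ne0$ and $2r=0$. Put $X=Z\times R$ and $t=\mathrm{pr}_2\in\mathcal O(X)$. Let $\omega=\bar r\,\partial^2t$, where $\bar r$ is the pullback of $r$ to $T^2X$. Then $\omega$ is linear by Lemma 3.6, and $\omega\circ\tau=\omega=-\omega$. So $\omega$ is a cubical 2-form.

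Let $v$ be the vector field on $X$ whose $Z$-component is zero and whose $R$-component is $(\pi,\eta)^{-1}(t,1)$. Let $w=tv$. Then $v\cdot t=1$ and $w\cdot t=t$, so $[v,w]\cdot t=1$ by (3.6). By (5.7) and (C3),
$$[\iota_v,\iota_w]\,\omega=(r\circ\mathrm{pr}_1)\,\big([v,w]\cdot t\big)=r\circ\mathrm{pr}_1 .$$
This is nonzero because $\mathrm{pr}_1$ has a section. ∎

## 6. Examples

**Pointed manifolds and pointed affine schemes.** Let $\mathcal C$ have a scalar multiplication by $R$. The category $\mathcal C_*$ of pointed objects is a cartesian Rosický tangent category with $T(X,x_0)=(TX,0x_0)$. Indeed, all structure maps are pointed, and the forgetful functor creates limits.

The terminal object of $\mathcal C_*$ is initial, so every ring object in it satisfies $0=1$. Hence $\mathcal C_*$ has no scalar multiplication unless all its tangent bundles are zero. The theorems of [AB] and [B] therefore do not apply.

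Nevertheless $\mathcal O(X,x_0)=\mathcal C(X,R)$, the ring of all functions, pointed or not. To see this, note that $\kappa(f)$ is a family of pointed maps for every $f:X\to R$, and that $\kappa_Y$ is pointed when $R$ is pointed by $0$. The identities used in §4 to prove bijectivity are equalities of morphisms of $\mathcal C$. They can therefore be evaluated at the unpointed element $\varepsilon$, and the same proof applies.

On a manifold, the cubical forms are the de Rham forms [CL, Thm. 9.25]. So for a pointed manifold, Theorem C recovers the de Rham complex from the tangent structure alone, together with the vector fields vanishing at the base point.

**Characteristic 2.** Affine schemes over a field $k$ have a scalar multiplication by the affine line [AB, §7.7]. If $k$ has characteristic $2$, Theorem C(3) shows that the Cartan relations fail on unreduced cubical forms. Theorem C(1) still gives a Cartan calculus on every affine $k$-scheme, smooth or not. It contains all forms $a_0\,da_1\wedge\dots\wedge da_n$.

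**Noncommutative coefficients.** The opposite of the category of associative $k$-algebras is a cartesian Rosický tangent category [ILL]. The tangent object of $A$ is the algebra freely generated over $A$ by a $k$-linear derivation $a\mapsto\partial a$. The defining formulas of the tangent structure say that $\mathcal E(A)=A$ satisfies (C1)–(C3), and the multiplication of $A$ is a pairing. Theorem 5.2 gives a differential graded algebra with $\Omega^0=A$, in general noncommutative, on which the derivations of $A$ act by contractions satisfying (1.1).
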